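\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\efrev}{\mathsf{EF}\text{-}\mathsf{Rev}}
\newcommand{\Single}{\textnormal{\textsc{Single}}}
\newcommand{\Loss}{\textnormal{\textsc{Loss}}}
\newcommand{\Fee}{\textnormal{\textsc{Fee}}}

\title{A Short Proof of the Revenue Guarantee\\ for Multi-item Entry-Fee Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daskalakis, Fishelson, Lucier, Syrgkanis and Velusamy bounded the optimal
revenue from additive bidders with independent item values in terms of any
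single-item auction format, truthful or not, that has the $c$-type-loss
trade-off. Their bound is $c+5$ times the revenue of selling the items
separately, plus twice the revenue of fixed entry fees for simultaneous auctions
in that format.

We give a short, self-contained proof of this theorem. It uses no duality,
discretization, virtual values, partition of the type space, core--tail
decomposition or concentration inequality. The main step is an elementary
resampling inequality, a one-sided version of an argument that Huang recently
gave for a single bidder. The proof also lowers $c+5$ to $c+2$, and does not
need the value distributions to have densities.
\end{abstract}

\section{Introduction}

A seller with many items will often run one familiar auction per item, such as a
first-price auction. Revenue-optimal mechanisms can be far more complicated, and
a long line of work asks how much a simple mechanism has to
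lose~\cite{HN17,LY13,BILW14,Yao15,CDW16}. Daskalakis, Fishelson, Lucier,
Syrgkanis and Velusamy~\cite{DFLSV20} gave an answer that covers non-truthful
formats. Take any single-item auction in which the value of losing bidders is
small compared with the optimal revenue, in a sense they call the type-loss
trade-off. Run it on all items at once, and charge each bidder a fixed fee to
take part. Either these fees or separate optimal auctions then earn a constant
fraction of the optimal revenue.

Their proof has several layers. It starts from the duality bound of Cai, Devanur
and Weinberg~\cite{CDW16} for finite type spaces, and carries it to continuous
types by a discretization argument. It partitions the types by favorite item and
splits the bound into four terms. One of these is split again, into a core and a
tail, which are handled with a second-moment estimate, Chebyshev's inequality
and an auxiliary auction with per-item fees.

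We prove the same theorem, with a smaller constant, from two elementary lemmas.
The whole argument is in Sections~\ref{sec:main}--\ref{sec:resample} and invokes
no outside result.

\subsection{Our Techniques: Resampling and Monotonicity}

Let $V$ be a bidder's total interim utility in the item auctions, and let $U$ be
her interim utility in the mechanism whose revenue we want to bound. We study
the difference $w=V-U$. Draw two independent types for her and keep the one with
the smaller $V$. At that type, $w$ is at most the smaller of two independent
copies of $V$, and an entry fee earns half of this minimum in expectation. It
remains to pay for moving from the first type to the one we kept. We make the
move one coordinate at a time, so that each step concerns a single item.

This plan comes from Huang's analysis of one bidder~\cite{Hua26}. There $V$ is
the value of the grand bundle, and $w$ is non-decreasing. With competing bidders
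$w$ can also decrease, because the mechanism may give a bidder an item that she
would probably lose in the auction. Bounding the absolute change of $w$, as one
does for one bidder, would count the type loss twice. Our observation is that
the decreasing part of $w$ costs nothing, provided that the choice between the
two types is made according to the monotone function $V$. Exchanging one
coordinate between the two types shows that its contribution has the favorable
sign.

\subsection{Related Work}

The theorem and its definitions are due to~\cite{DFLSV20}. That work builds on
the guarantees for additive bidders in~\cite{BILW14,Yao15,CDW16}, and on the
core--tail method of Li and Yao~\cite{LY13}. Cai, Chen and Wu~\cite{CCW23}
extend the study of simultaneous auctions to subadditive bidders. They replace
the type-loss trade-off by a different hypothesis, use duality, and obtain larger
constants.

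The closest argument to ours is that of Huang~\cite{Hua26}. For one additive
bidder he shows, without duality or a core--tail decomposition, that the optimal
revenue is at most that of separate selling plus twice that of grand bundling. He
then improves the $2$ to $\pi^2/6$. We take from his paper the function $w$, the
comparison with the minimum of two samples, the replacement of coordinates, and
the charging of each coordinate to a one-item payment. Our
inequality~\eqref{eq:bidder} reduces to his comparison when there is one bidder
and the item auctions give the items away. What we add is the one-sided form in
Lemma~\ref{lem:resample}, and the splitting~\eqref{eq:split} that makes it apply
to competing bidders. Giannakopoulos and Hahn~\cite{GH26} obtain a still better
ratio for one bidder through Lagrangian duality.

The other ingredients are classical. Lemma~\ref{lem:item} combines standard
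incentive facts~\cite{Mye81} with Hart and Nisan's device of letting the seller
simulate the values of the other items~\cite{HN17}. Resampling one coordinate at
a time is familiar from variance and covariance estimates~\cite{ES81,Cha08}, and
our sign argument is the one behind the association inequalities of Chebyshev
and Harris~\cite{Har60}. Samples are used as prices in~\cite{DRY15,GK16}. Our
bound on the term $\Loss$ below is the bound on the terms \textsc{Under} and
\textsc{Over} in~\cite{DFLSV20}.

\section{Mechanism Design Preliminaries and Notation}

There are $n$ bidders with additive values and quasi-linear utilities, and $m$
items. The value $t_{ij}$ of bidder $i$ for item $j$ has distribution $D_{ij}$ on
a set $T_{ij}\subseteq[0,H]$, and all values are independent. We write
$t_i=(t_{i1},\dots,t_{im})$, $D_j=\times_i D_{ij}$ and $D=\times_j D_j$. The
vector $(s,t_{i,-j})$ is $t_i$ with its $j$-th entry replaced by $s$. All
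mechanisms and strategies are measurable.

A direct mechanism $\cM$ gives item $j$ to bidder $i$ with probability
$x_{ij}(t)$, where $\sum_i x_{ij}(t)\le1$. We denote its interim allocation by
$q_{ij}(t_i)=\E_{t_{-i}}[x_{ij}(t)]$ and its interim payment by $P_i(t_i)$. Its
interim utility and its revenue are
\[
U_i(t_i)=\sum_j t_{ij}\,q_{ij}(t_i)-P_i(t_i),
\qquad
\Rev(\cM)=\sum_i\E[P_i(t_i)].
\]
It is \emph{Bayesian incentive compatible} (BIC) if truthful reporting is a
Bayes--Nash equilibrium, and interim \emph{individually rational} (IR) if
$U_i\ge0$ for all $i$. The supremum of $\Rev(\cM)$ over BIC and IR mechanisms is
$\opt(D)$. The same supremum for item $j$ alone is $\opt(D_j)$.

\section{Revenue Approximation via Entry Fees}

\subsection{Item Auctions and Entry Fees}

Let $A$ be a single-item auction. For each item $j$, let $b^j$ be a Bayes--Nash
equilibrium of $A$ under $D_j$, pure or mixed, and put $b=(b^1,\dots,b^m)$. Write
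$\pi_{ij}(s)$ and $p_{ij}(s)$ for the interim allocation and payment of bidder
$i$ at $b^j$ when her value is $s$. Her interim utility is
$u_{ij}(s)=s\,\pi_{ij}(s)-p_{ij}(s)$. The equilibrium is interim IR if
$u_{ij}\ge0$ for all $i$.

\begin{definition}[Entry fee revenue \cite{DFLSV20}]
For fees $e=(e_1,\dots,e_n)$,
\[
\efrev^b(A,D,e)=\sum_i e_i\,\Pr\Big[\sum_j u_{ij}(t_{ij})\ge e_i\Big].
\]
\end{definition}

\subsection{Main Theorem}

\begin{definition}[Type-loss trade-off \cite{DFLSV20}]
The auction $A$ has the \emph{$c$-type-loss trade-off} if, for every product
distribution $F$ of single-item values $(v_i)_i$ and every equilibrium of $A$
under $F$, the interim allocations $\pi_i$ satisfy
\[
\E\Big[\max_i v_i\big(1-\pi_i(v_i)\big)\Big]\le c\cdot\opt(F).
\]
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $A$ has the $c$-type-loss trade-off, and that $b^j$ is an interim IR
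equilibrium of $A$ under $D_j$ for each item $j$. Then there are fees
$e_1,\dots,e_n\ge0$ with
\begin{equation}\label{eq:main}
\opt(D)\le(c+2)\sum_{j=1}^m\opt(D_j)+2\cdot\efrev^b(A,D,e).
\end{equation}
\end{theorem}

The main theorem of~\cite{DFLSV20} is this statement with $c+5$ in place of
$c+2$, for distributions with continuous bounded densities. We use the trade-off
only at the equilibria $b^1,\dots,b^m$.

\paragraph{Remark on applications.}
The same paper builds mechanisms that collect the entry fee revenue. It also
establishes the trade-off with $c=1$ for truthful second-price auctions, and with
$c=4$ for first-price and all-pay auctions. For these formats the coefficient of
$\sum_j\opt(D_j)$ therefore drops from $6$ to $3$ and from $9$ to $6$,
respectively. None of those results is used below.

\subsection{Proof Outline}

The first lemma extracts a one-item mechanism from a multi-item one. For a BIC
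and IR mechanism, define
\begin{equation}\label{eq:r}
a_{ij}(t_{i,-j})=\inf_{s\in T_{ij}}U_i(s,t_{i,-j}),
\qquad
r_{ij}(t_i)=t_{ij}\,q_{ij}(t_i)-U_i(t_i)+a_{ij}(t_{i,-j}).
\end{equation}
Thus $r_{ij}$ is what bidder $i$ can be charged for her share of item $j$ when
her other values are held fixed.

\begin{lemma}[One-Item Lemma]\label{lem:item}
For every BIC and IR mechanism and every item $j$:
\begin{enumerate}
\item[(a)] for each $i$, the functions $q_{ij}$, $U_i$ and $t_{ij}-U_i$ are
non-decreasing in $t_{ij}$;
\item[(b)] $r_{ij}\ge0$ for each $i$, and $\sum_i\E[r_{ij}(t_i)]\le\opt(D_j)$.
\end{enumerate}
\end{lemma}

The second lemma is purely probabilistic.

\begin{lemma}[Resampling Lemma]\label{lem:resample}
Let $t$ have independent coordinates $t_j\in T_j\subseteq\mathbb{R}$, and let
$t'$ be an independent copy of $t$. Let $V,w,g_1,\dots,g_m$ be bounded measurable
functions on $T_1\times\dots\times T_m$ such that
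\begin{enumerate}
\item[(i)] $V$ is non-decreasing in every coordinate, and $w\le V$;
\item[(ii)] for each $j$, $g_j\ge0$, and $w-g_j$ is non-increasing in
coordinate $j$.
\end{enumerate}
Then
\[
\E[w(t)]\le\E\big[\min\{V(t),V(t')\}\big]+\sum_j\E[g_j(t)].
\]
\end{lemma}

In Section~\ref{sec:main} we apply Lemma~\ref{lem:resample} once to each bidder.
This bounds the revenue of any mechanism by three terms, which account for the
coefficients $1$, $c+1$ and $2$ in~\eqref{eq:main}. The lemmas are proved in
Sections~\ref{sec:item} and~\ref{sec:resample}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Playing $b^j$ on the bidders' behalf turns $A$ into a BIC and IR mechanism for
item $j$. Add the constant $\inf_s u_{ij}(s)\ge0$ to the payment of bidder $i$.
The mechanism stays BIC and IR, the allocation does not change, and $\efrev$ can
only decrease. So we may assume that $\inf_s u_{ij}(s)=0$, in which case the
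charge~\eqref{eq:r} of this one-item mechanism is $p_{ij}$ itself.
Lemma~\ref{lem:item} then gives
\begin{equation}\label{eq:p}
p_{ij}\ge0,\qquad \sum_i\E[p_{ij}(t_{ij})]\le\opt(D_j),
\end{equation}
and shows that both $u_{ij}$ and
\begin{equation}\label{eq:z}
z_{ij}(s):=s-u_{ij}(s)=s\big(1-\pi_{ij}(s)\big)+p_{ij}(s)
\end{equation}
are non-negative and non-decreasing. Put $V_i(t_i)=\sum_j u_{ij}(t_{ij})$, and
let $V_i'=V_i(t_i')$ for an independent copy $t_i'$ of $t_i$.

\subsection{Decomposition of the Revenue}

Let $\cM$ be any BIC and IR mechanism for the $m$ items. From here on $x$, $q$,
$P$, $U$, $a$ and $r$ refer to $\cM$. Fix a bidder, drop her index $i$, and set
\[
w=V-U,\qquad g_j=(1-q_j)\,u_j+r_j .
\]
These functions are bounded, since Lemma~\ref{lem:item}(a) makes $U$ Lipschitz in
each coordinate. We have $w\le V$ by IR, and $g_j\ge0$ by
Lemma~\ref{lem:item}(b). Substituting~\eqref{eq:r} gives
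\begin{equation}\label{eq:split}
w-g_j=\sum_{k\ne j}u_k-a_j-q_jz_j .
\end{equation}
On the right only $q_jz_j$ depends on $t_j$, and it is a product of two
non-negative functions that are non-decreasing in $t_j$. Hence $w-g_j$ is
non-increasing in $t_j$, and Lemma~\ref{lem:resample} applies. Since
$P=w+\sum_j(t_jq_j-u_j)$ and $g_j+t_jq_j-u_j=r_j+q_jz_j$, it yields
\begin{equation}\label{eq:bidder}
\E[P]\le\sum_j\E[r_j+q_jz_j]+\E[\min\{V,V'\}].
\end{equation}
Summing over the bidders,
\[
\Rev(\cM)\le
\underbrace{\sum_{i,j}\E[r_{ij}]}_{\Single}
+\underbrace{\sum_{i,j}\E[q_{ij}z_{ij}]}_{\Loss}
+\underbrace{\sum_i\E[\min\{V_i,V_i'\}]}_{\Fee}.
\]

\subsection{Upper Bounding the Three Terms}

\paragraph{$\Single$.}
Lemma~\ref{lem:item}(b) gives $\Single\le\sum_j\opt(D_j)$.

\paragraph{$\Loss$.}
Fix an item $j$. By~\eqref{eq:z}, $\sum_i x_{ij}\le1$ and $p_{ij}\ge0$,
\[
\sum_i\E[q_{ij}z_{ij}]
=\E\Big[\sum_i x_{ij}(t)\,z_{ij}(t_{ij})\Big]
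\le\E\Big[\max_i t_{ij}\big(1-\pi_{ij}(t_{ij})\big)\Big]
+\sum_i\E[p_{ij}(t_{ij})].
\]
The type-loss trade-off and~\eqref{eq:p} now give
$\Loss\le(c+1)\sum_j\opt(D_j)$.

\paragraph{$\Fee$.}
By symmetry, $\E[\min\{V_i,V_i'\}]\le2\,\E[V_i'\,\one\{V_i\ge V_i'\}]$. Therefore
\[
\Fee\le2\,\E_{t'}\big[\efrev^b\big(A,D,(V_1',\dots,V_n')\big)\big],
\]
and some realization $e$ of $(V_1',\dots,V_n')$ satisfies
$\Fee\le2\cdot\efrev^b(A,D,e)$.

\medskip
The fees $e$ do not depend on $\cM$. Adding the three bounds and taking the
supremum over $\cM$ proves~\eqref{eq:main}.\qed

\section{Proof of Lemma~\ref{lem:item}}\label{sec:item}

A bidder of type $(s,t_{i,-j})$ may report $t_i$, so BIC gives
\begin{equation}\label{eq:ic}
U_i(s,t_{i,-j})\ge U_i(t_i)+(s-t_{ij})\,q_{ij}(t_i)
\qquad\text{for all }s\in T_{ij}.
\end{equation}

(a) For $s>t_{ij}$, apply~\eqref{eq:ic} in both directions to get
\[
0\le q_{ij}(t_i)\le\frac{U_i(s,t_{i,-j})-U_i(t_i)}{s-t_{ij}}
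\le q_{ij}(s,t_{i,-j})\le1 .
\]
All three monotonicity claims follow.

(b) Since $s\ge0$, the right side of~\eqref{eq:ic} is at least
$U_i(t_i)-t_{ij}q_{ij}(t_i)$. Taking the infimum over $s$ gives $r_{ij}\ge0$.

Now sell item $j$ alone, as follows. Each bidder $i$ reports $t_{ij}$, and the
seller draws the remaining coordinates $t_{i,-j}$ from their prior. Bidder $i$
receives the item with probability $x_{ij}(t)$ and pays $r_{ij}(t_i)$. If the
others are truthful, then $t_{-i}$ has its prior distribution, by independence.
So, conditionally on $t_{i,-j}$, a bidder with value $s$ who reports $t_{ij}$ has
expected utility
\[
s\,q_{ij}(t_i)-r_{ij}(t_i)
=U_i(t_i)+(s-t_{ij})\,q_{ij}(t_i)-a_{ij}(t_{i,-j}).
\]
By~\eqref{eq:ic} this is largest at $t_{ij}=s$, where it equals
$U_i(s,t_{i,-j})-a_{ij}(t_{i,-j})\ge0$. The mechanism is therefore BIC and IR,
and its revenue $\sum_i\E[r_{ij}(t_i)]$ is at most $\opt(D_j)$.\qed

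\section{Proof of Lemma~\ref{lem:resample}}\label{sec:resample}

Let $\chi=\one\{V(t')<V(t)\}$. Since $w\le V$,
\[
(1-\chi)\,w(t)+\chi\,w(t')\le\min\{V(t),V(t')\}.
\]
Put $t^{(j)}=(t_1',\dots,t_j',t_{j+1},\dots,t_m)$, so that $t^{(0)}=t$ and
$t^{(m)}=t'$. Each $t^{(j)}$ is distributed as $t$. Write
$\Delta_jf=f(t^{(j-1)})-f(t^{(j)})$. Then $w(t)-w(t')=\sum_j\Delta_jw$, and the
last display becomes
\[
w(t)\le\min\{V(t),V(t')\}+\sum_j\chi\,\Delta_jw .
\]
It remains to show that $\E[\chi\,\Delta_jw]\le\E[g_j(t)]$ for each $j$. Write
$w=g_j+h$, where $h$ is non-increasing in coordinate $j$. Because $g_j\ge0$,
\[
\E[\chi\,\Delta_jg_j]\le\E[g_j(t^{(j-1)})]=\E[g_j(t)].
\]
To handle $h$, exchange $t_j$ and $t_j'$. This preserves the distribution of
$(t,t')$ and negates $\Delta_jh$. If $\tilde\chi$ denotes the value of $\chi$
after the exchange, then
\[
2\,\E[\chi\,\Delta_jh]=\E[(\chi-\tilde\chi)\,\Delta_jh].
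\]
When $t_j\ge t_j'$ we have $\Delta_jh\le0$. In that case the exchange weakly
lowers $V(t)$ and weakly raises $V(t')$, so $\chi-\tilde\chi\ge0$. When
$t_j\le t_j'$ both signs are reversed. Hence $\E[\chi\,\Delta_jh]\le0$, which
completes the proof.\qed

\end{document}
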